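\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\newtheorem*{maincopy}{Theorem~\ref{thm:main}}
\newtheorem*{listcopy}{Theorem~\ref{thm:list}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\0}{\varnothing}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On joins of critical graphs with large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
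A $k$-critical graph is robustly critical if ordinary coloring is the only
instance of DP-coloring with $k-1$ colors that it fails to solve. Bernshteyn,
Kaul, Mudrock, and Sharma proved that the join of an $m$-edge critical graph
with $K_t$ is robustly critical whenever $t \geq 100\,m^3$. We give a short,
self-contained proof of this theorem, which needs only $t \geq 5m$. It consists
of one extremal choice and one greedy coloring procedure. The same argument
yields the list-coloring versions of the theorem with their original bound
$t \geq 3m$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, ``graph'' means a finite simple graph. Many questions about
chromatic numbers reduce to questions about critical graphs, whose study goes
back to Dirac \cite{Dir51}. A graph $G$ with $\chi(G) = k$ is
\emphd{$k$-critical} if all its proper subgraphs are $(k-1)$-colorable, and
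\emphd{$k$-vertex-critical} if all its proper induced subgraphs are. Here and in
the definitions below, we drop $k$ when its value is immaterial.

In \emphd{list-coloring}, due to Vizing \cite{Viz76} and to Erd\H{o}s, Rubin,
and Taylor \cite{ERT80}, every vertex $v$ must take its color from a prescribed
list $L(v)$. We call $L$ a \emphd{$q$-assignment} if all lists have size $q$,
and \emphd{bad} if no proper coloring from the lists exists. For a $k$-critical
graph, a constant $(k-1)$-assignment is bad. Stiebitz, Tuza, and Voigt
\cite{STV09} singled out the critical graphs with no other bad
$(k-1)$-assignments, and Kaul and Mudrock \cite{KM21} introduced the vertex
analog.

\begin{defn}[Strong criticality and strong chromatic-choosability]
Suppose that all bad $(k-1)$-assignments for $G$ are constant. Then $G$ is
\emphd{strongly $k$-critical} if it is $k$-critical, and \emphd{strongly
$k$-chromatic-choosable} if it is $k$-vertex-critical.
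\end{defn}

We are mainly concerned with \emphd{DP-coloring}, a generalization of
list-coloring due to Dvo\v{r}\'ak and Postle \cite{DP18}, in which each edge
specifies its own conflicts between colors.

\begin{defn}[Covers]
A \emphd{cover} $\cH = (L,H)$ of a graph $G$ consists of a graph $H$, whose
vertices are called \emphd{colors}, and a partition of $V(H)$ into independent
sets $L(v)$, $v \in V(G)$, called \emphd{lists}. The edges of $H$ between $L(v)$
and $L(w)$ must form a matching, which must be empty unless $vw \in E(G)$. The
cover is \emphd{$q$-fold} if all lists have size $q$. A \emphd{proper
$\cH$-coloring} is an independent set in $H$ that meets every list exactly once;
if there is none, $\cH$ is \emphd{bad}.
\end{defn}

Bernshteyn, Kaul, Mudrock, and Sharma \cite{BKMS24} carried strong criticality
over to this setting.

\begin{defn}[Robust criticality]
A $q$-fold cover of $G$ is \emphd{canonical} if each list can be labeled
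bijectively by $1, \ldots, q$ so that, for every $vw \in E(G)$, a color in
$L(v)$ and a color in $L(w)$ are adjacent exactly when their labels agree. A
$k$-critical graph is \emphd{robustly $k$-critical} if all its bad $(k-1)$-fold
covers are canonical.
\end{defn}

Write $G \vee K_t$ for the \emphd{join} of $G$ and $K_t$, that is, $G$ together
with $t$ new universal vertices. The main result of \cite{BKMS24}, Theorem~1.10
there, states that if $G$ is critical and has $m$ edges, then $G \vee K_t$ is
robustly critical for $t \geq 100\,m^3$. (See \cite{KMS25} for a use of robustly
critical graphs in the study of Cartesian products.) Our purpose is to give a
much shorter proof, which also makes the bound linear.

\begin{thm}[Linear-size cliques make critical graphs robustly critical]
\label{thm:main}
Let $G$ be a critical graph with $m$ edges and let $t \geq 5m$. Then
$G \vee K_t$ is robustly critical.
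\end{thm}

Since $5m \leq 100\,m^3$ for every integer $m \geq 0$, this contains the original
theorem. Changing one constant in the proof gives the list-coloring results
\cite[Theorems 1.4 and 1.6]{BKMS24}, which originally had a separate inductive
proof.

\begin{thm}[{List version \cite{BKMS24}}]\label{thm:list}
Let $G$ be a vertex-critical graph with $m$ edges and let $t \geq 3m$. Then
$G \vee K_t$ is strongly chromatic-choosable. If $G$ is critical, then
$G \vee K_t$ is strongly critical.
\end{thm}

These theorems descend from Ohba's result \cite{Ohb02} that the list-chromatic
number of $G \vee K_t$ equals its chromatic number for large $t$. Bernshteyn,
Kostochka, and Zhu \cite{BKZ17} proved the DP-coloring analog for $t \geq 3m$,
and Zhang and Dong \cite{ZD21} improved the constant. The proof of robust
criticality in \cite{BKMS24} applies the results of \cite{BKZ17} three times. It
also involves a reduction to covers with perfect matchings, a splitting of the
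clique into two parts, a pigeonhole argument, and an auxiliary graph on the set
of labels. Our proof needs none of these steps and quotes no earlier result.

Several of its ingredients do come from those two papers. Precoloring part of
the clique so as to save colors at vertices of $G$ is used in both, and
Claim~\ref{cl:match} below corresponds to \cite[Claim~4.2]{BKMS24}. Counting the
savings at a vertex only up to a threshold determined by its degree comes from
\cite{BKZ17}, as does coloring an independent set of $G$ with the neighbors of a
single color. The use of a $(k-1)$-coloring of $G - vw$ in our last step follows
\cite{BKMS24}. What is new is the way these are combined. We build the threshold
into one extremal choice of the precoloring, so its size is bounded from the
outset. We then color the vertices of $G$ with small savings \emph{before} the
rest of the clique, and observe that a single spare color at a single vertex of
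the clique is enough to finish (Claim~\ref{cl:tight}). Applying this observation
three times determines the entire cover.

It is left open in \cite{BKMS24} whether robust criticality really needs a larger
clique than strong criticality. The two known bounds now differ only by a
constant factor, and the following remains.

\begin{prob}
Does Theorem~\ref{thm:main} hold for all $t \geq 3m$?
\end{prob}

The paper is organized as follows. Notation and two easy facts are collected in
\S\ref{sec:basics}. Theorem~\ref{thm:main} is proved in \S\ref{sec:robust}, and
Theorem~\ref{thm:list} in \S\ref{sec:list}.

\section{Some basic facts on partial colorings and joins}\label{sec:basics}

Let $\cH = (L,H)$ be a cover. For a set $W$ of vertices, $L(W)$ is the union of
their lists, and for a set $P$ of colors, $N(P)$ is its neighborhood in $H$. We
say that $P$ \emphd{blocks} the colors in $N(P)$. A \emphd{partial coloring} is
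an independent set $P$ in $H$ that meets every list at most once, and $\dom(P)$
is the set of vertices whose lists it meets. The \emphd{savings} of $P$ at a
vertex $v \notin \dom(P)$ are
\[
    s_P(v) \,\defeq\, |P| - |L(v) \cap N(P)|.
\]
A color has at most one neighbor in any list. Hence savings are nonnegative and
never decrease when $P$ is extended.

The next two facts are known (see \cite{BKMS24}); we prove them for completeness.

\begin{lem}\label{lem:join}
If $G$ is $k$-critical (respectively, $k$-vertex-critical), then $G \vee K_t$ is
$(k+t)$-critical (respectively, $(k+t)$-vertex-critical).
\end{lem}
\begin{proof}
The chromatic number of a join is the sum of those of its two factors. This
handles the deletion of a vertex and, for critical $G$, of an edge inside a
factor. If we delete an edge $uv$ with $u \in V(K_t)$ and $v \in V(G)$, we can
color all vertices but $v$ with $k+t-1$ colors and then give $v$ the color of
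$u$.
\end{proof}

\begin{lem}\label{lem:clique}
Complete graphs are robustly critical.
\end{lem}
\begin{proof}
Let $(L,H)$ be a bad $(n-1)$-fold cover of the $n$-critical graph $K_n$. A
partial coloring $P$ with $s_P(v) \geq 1$ could be completed greedily, with $v$
colored last, so no such $P$ exists. The case $|P| = 1$ shows that all matchings
are perfect, and the case $|P| = 2$ shows that distinct colors with a common
neighbor are adjacent. Thus the components of $H$ are $n-1$ cliques, each meeting
every list once, and numbering them gives the required labels.
\end{proof}

\section{Joins with large cliques are robustly critical: Proof of
Theorem~\ref{thm:main}}\label{sec:robust}

All the work is in the following lemma.

\begin{lem}\label{lem:main}
Let $G$ be a $k$-critical graph with $m$ edges, where $k \geq 2$, and let
$t \geq 5m$. Then every bad $(k+t-1)$-fold cover of $J \defeq G \vee K_t$ is
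canonical.
\end{lem}
\begin{proof}
Let $\cH = (L,H)$ be such a cover and let $U \defeq V(K_t)$. Choose a largest
partial coloring $T \subseteq L(U)$ satisfying
\begin{equation}\label{eq:T}
    |T| \,\leq\, 2 \sum_{v \in V(G)} \min\set{s_T(v),\, \deg_G(v)};
\end{equation}
this is possible because $\0$ satisfies \eqref{eq:T}. Define
\[
    U' \defeq U \setminus \dom(T), \qquad t' \defeq |U'|, \qquad
    S \defeq \set{v \in V(G) \,:\, s_T(v) < \deg_G(v)},
\]
and let $L'(a) \defeq L(a) \setminus N(T)$ for $a \in U' \cup V(G)$. By
\eqref{eq:T} we have $|T| \leq 4m$, so $t' \geq m \geq 1$. Moreover, for
$u \in U'$ and $v \in V(G)$,
\begin{equation}\label{eq:sizes}
    |L'(u)| \,\geq\, t' + k - 1 \qquad \text{and} \qquad
    |L'(v)| \,=\, t' + k - 1 + s_T(v).
\end{equation}

\begin{cl}\label{cl:match}
The following hold for every $v \in S$.
\begin{enumerate}[label=\upshape(\roman*)]
    \item\label{it:exists} Each color $x \in L'(U')$ has a neighbor in $L'(v)$.
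    \item\label{it:adjacent} Distinct colors $x$, $x' \in L'(U')$ with a common
    neighbor in $L'(v)$ are adjacent.
\end{enumerate}
\end{cl}
\begin{proof}
If \ref{it:exists} fails, add $x$ to $T$. If \ref{it:adjacent} fails, add both
$x$ and $x'$, which lie in different lists as they have a common neighbor. Either
way we get a larger partial coloring whose savings at $v$ are $s_T(v) + 1$. The
left side of \eqref{eq:T} grows by at most $2$ and, since $v \in S$, the right
side grows by at least $2$. This contradicts the choice of $T$.
\end{proof}

For $x \in L'(U')$ and $v \in S$, let $x_v$ be the unique neighbor of $x$ in
$L'(v)$. By Claim~\ref{cl:match}\ref{it:adjacent}, any neighbor of $x_v$ in
$L'(U')$ is equal or adjacent to $x$. Therefore, for each $x \in L'(U')$,
\begin{equation}\label{eq:one}
    \text{the set $\set{x_v \,:\, v \in S}$ blocks at most one color in each
    list $L'(u)$, $u \in U'$.}
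\end{equation}
This lets us color a whole independent subset of $S$ at a cost of one color per
vertex of $U'$.

\begin{cl}\label{cl:tight}
Let $P \subseteq L'(S)$ be a partial coloring such that $G[S \setminus \dom(P)]$
is $j$-colorable. If
\[
    |L'(u) \setminus N(P)| \,\geq\, t' + j - 1 \qquad \text{for all } u \in U',
\]
then equality holds for all $u \in U'$.
\end{cl}
\begin{proof}
Suppose the inequality is strict for some $u^* \in U'$. We extend $T \cup P$ to a
proper $\cH$-coloring of $J$, contradicting that $\cH$ is bad.

First, split $S \setminus \dom(P)$ into $j$ independent sets and color them one
after another. To color a set $I$, we pick one $x \in L'(u^*)$ and give $x_v$ to
every $v \in I$. A conflict can arise only along an edge $vw \in E(G)$ with
$v \in I$ and $w$ already colored. Such an edge rules out at most one $x$, since
the color of $w$ has at most one neighbor in $L'(v)$, which in turn has at most
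one neighbor in $L'(u^*)$. As $|L'(u^*)| \geq t' + k - 1 > m$, a suitable $x$
exists.

By \eqref{eq:one}, after these $j$ rounds every vertex of $U'$ still has at least
$t'-1$ unblocked colors, and $u^*$ has at least $t'$. So we can color the
$t'$-vertex clique $U'$ greedily, with $u^*$ last.

Finally, color the vertices $v \in V(G) \setminus S$ greedily. The colors on $U$
block at most $t - s_T(v) \leq t - \deg_G(v)$ colors in $L(v)$, and the neighbors
of $v$ in $G$ block at most $\deg_G(v)$ more. Since $|L(v)| > t$, a color is
always available.
\end{proof}

\begin{cl}\label{cl:empty}
We have $S = V(G)$ and $T = \0$.
\end{cl}
\begin{proof}
If $S \neq V(G)$, then $G[S]$ is $(k-1)$-colorable, and \eqref{eq:sizes}
contradicts Claim~\ref{cl:tight} with $P = \0$ and $j = k-1$. So $S = V(G)$.

Now let $v \in V(G)$, $y \in L'(v)$, and $u \in U'$. As $G - v$ is
$(k-1)$-colorable and $y$ blocks at most one color in each list,
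Claim~\ref{cl:tight} applies with $P = \set{y}$ and $j = k-1$. It gives
$|L'(u) \setminus N(\set{y})| = t' + k - 2$. By \eqref{eq:sizes}, this means that
$|L'(u)| = t' + k - 1$ and that $y$ has a neighbor in $L'(u)$. Since
$y \in L'(v)$ was arbitrary, $|L'(v)| \leq |L'(u)| = t' + k - 1$, and so
$s_T(v) = 0$. This holds for all $v \in V(G)$, hence $T = \0$ by \eqref{eq:T}.
\end{proof}

Thus $U' = U$, $t' = t$, and $L' = L$. Since all lists have the same size,
Claim~\ref{cl:match}\ref{it:exists} shows that
\begin{equation}\label{eq:perfect}
    \text{the matching between $L(u)$ and $L(v)$ is perfect for all $u \in U$
    and $v \in V(G)$.}
\end{equation}

Fix $u_0 \in U$, take any $x \in L(u_0)$, and put $x_{u_0} \defeq x$. For
$u \in U \setminus \set{u_0}$ and $v \in V(G)$, the color $x_v$ has a neighbor in
$L(u)$ by \eqref{eq:perfect}, and that neighbor is adjacent to $x$ by
Claim~\ref{cl:match}\ref{it:adjacent}. So $x$ has a unique neighbor
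$x_u \in L(u)$, and $x_u$ is adjacent to $x_v$ for every $v \in V(G)$. Using
Claim~\ref{cl:match}\ref{it:adjacent} again, we see that the colors $x_u$,
$u \in U$, are pairwise adjacent. Hence $x_a x_b \in E(H)$ for every edge $ab$ of
$J$ with an end in $U$.

The same is true for every edge $vw \in E(G)$. Indeed, suppose
$x_v x_w \notin E(H)$. Since $G$ is $k$-critical, $G - vw$ has a proper
$(k-1)$-coloring, in which $v$ and $w$ must lie in the same color class $I$. As
$vw$ is the only edge of $G$ inside $I$, the set
$P \defeq \set{x_z \,:\, z \in I}$ is a partial coloring. The graph $G - I$ is
$(k-2)$-colorable, and \eqref{eq:one} gives
$|L(u) \setminus N(P)| \geq t + k - 2$ for all $u \in U$. This contradicts
Claim~\ref{cl:tight} with $j = k-2$.

For each $a \in V(J)$, the map $x \mapsto x_a$ from $L(u_0)$ to $L(a)$ is
injective, hence bijective. So for each $ab \in E(J)$, the edges $x_a x_b$,
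$x \in L(u_0)$, form a perfect matching between $L(a)$ and $L(b)$, and no other
edges join these lists. Labeling $L(u_0)$ by $1, \ldots, k+t-1$ and giving each
$x_a$ the label of $x$ shows that $\cH$ is canonical.
\end{proof}

\begin{maincopy}
Let $G$ be a critical graph with $m$ edges and let $t \geq 5m$. Then
$G \vee K_t$ is robustly critical.
\end{maincopy}
\begin{proof}
If $\chi(G) = 1$, then $G = K_1$ and Lemma~\ref{lem:clique} applies. Otherwise,
combine Lemmas~\ref{lem:join} and~\ref{lem:main}.
\end{proof}

\section{Joins with large cliques are strongly chromatic-choosable: Proof of
Theorem~\ref{thm:list}}\label{sec:list}

The factor $2$ in \eqref{eq:T} was needed only for
Claim~\ref{cl:match}\ref{it:adjacent}, which is automatic for lists.

\begin{listcopy}
Let $G$ be a vertex-critical graph with $m$ edges and let $t \geq 3m$. Then
$G \vee K_t$ is strongly chromatic-choosable. If $G$ is critical, then
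$G \vee K_t$ is strongly critical.
\end{listcopy}
\begin{proof}
Let $k \defeq \chi(G)$ and $J \defeq G \vee K_t$. By Lemma~\ref{lem:join}, it
suffices to show that every bad $(k+t-1)$-assignment $A$ for $J$ is constant.
Form a bad cover $(L,H)$ of $J$ by setting $L(a) \defeq \set{a} \times A(a)$ and
joining $(a,c)$ to $(b,c)$ whenever $ab \in E(J)$ and $c \in A(a) \cap A(b)$. For
$ab \in E(J)$, the matching between $L(a)$ and $L(b)$ is perfect if and only if
$A(a) = A(b)$. In particular, the case $k = 1$ follows from
Lemma~\ref{lem:clique}.

For $k \geq 2$, follow the proof of Lemma~\ref{lem:main} with the factor $2$ in
\eqref{eq:T} replaced by $1$. Then $|T| \leq 2m$, so again $t' \geq m$.
Claim~\ref{cl:match}\ref{it:exists} still holds, since its proof adds only one
color to $T$. Claim~\ref{cl:match}\ref{it:adjacent} holds because colors with a
common neighbor have the same second coordinate and $U$ is a clique. The proofs
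of Claims~\ref{cl:tight} and~\ref{cl:empty} use only the vertex-criticality of
$G$ and are unchanged. We therefore reach \eqref{eq:perfect}, which says that
$A(u) = A(v)$ for all $u \in U$ and $v \in V(G)$. Both of these sets of vertices
are nonempty, so $A$ is constant.
\end{proof}

\end{document}
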